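\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\I{{\mathbb I}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\cS{{\mathcal S}}
\def\jj{{\mathbf j}}
\def\oB{\overline B}

\begin{document}
\title[Maxima in subexponential Jackson networks]{Maxima and stationary tails of individual queues\\ in subexponential Jackson networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find exact tail asymptotics for an individual queue in a stable generalised Jackson network with arbitrary routing. We treat its stationary distribution, its maximum over a time interval, and its maximum over a regeneration cycle. The service times may be regularly varying, lognormal or Weibull, up to the square-root threshold at which the formula fails for a single queue. In the first two cases a null set of service rates is excluded. In general {\it several} big jumps are needed. Their number, places and sizes solve a minimisation problem for a fluid network, and the answer is a finite sum of products of service-time tails.
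\end{abstract}
\maketitle

\section{Introduction and main results}

This paper is about the probability that a given queue in a network with heavy-tailed service times becomes long, either in the steady state or in the course of a time interval.

In dimension one such questions are settled by the principle of a single big jump. Let $S_n$ be a random walk with drift $-m<0$ and a strong subexponential jump distribution $F$. Continuing \cite{As,FZ,FPZ}, Foss, Korshunov and Palmowski \cite{FKP} proved that
\[
\P\Bigl\{\max_{n\le\tau}S_n>x\Bigr\}\sim\frac1m\,\E\int_0^{m\tau}\overline F(x+y)dy
\]
uniformly over non-anticipating random times $\tau$, and gave versions in continuous time. One of their motivations is the probability that a queue overflows during a cycle. For a queue inside a network the principle fails. A long service creates a backlog, which is later released downstream at a bounded rate, and several backlogs may have to be released together. We determine what replaces the principle.

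Let us describe the model. There are $N$ single-server {\it stations} and finitely many {\it sources}; both are called {\it servers}. Server $k$ has i.i.d.\ positive service times with distribution $B_k$ and mean $1/\mu_k$. A source is always busy, so its service times are interarrival times. A customer leaving server $k$ joins station $j$ with probability $p_{kj}$, or leaves the network. All service times and routing decisions are independent. The routing matrix $P=(p_{jl})_{j,l\le N}$ satisfies $P^n\to0$. Put
\[
R=\mathrm{Id}-P^\top,\qquad \nu_j=\sum_{\text{sources }k}\mu_kp_{kj},\qquad \lambda=R^{-1}\nu,
\]
and assume that $0<\lambda_j<\mu_j$ for all stations $j$. We fix a stationary version, defined for all real times, of the Markov process formed by the queue lengths $Q(t)$ and the residual service times. It exists, for instance, when the interarrival times are unbounded and spread out \cite{Dai}. We also fix a station $i$ and write
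\[
M_t:=\max_{0\le s\le t}Q_i(s).
\]

The tails are measured against a positive function $r$, regularly varying with index $\beta-1$. Put $\Lambda(x)=\int_1^xr(y)dy$ and $\omega=\omega(x)=xr(x)$. We consider a power case and a rapidly varying case:
\begin{itemize}
\item[(P)] $r(x)=1/x$, so that $\beta=0$;
\item[(R)] $0\le\beta\le1/2$, $xr(x)\to\infty$ and $\sqrt x\,r(x)\to0$.
\end{itemize}
There is a set $\HH$ of {\it heavy} stations such that, for $j\in\HH$,
\begin{equation}\label{tails}
\oB_j(x)\sim\mathrm{const}\cdot\exp\Bigl(-\int_1^xr_j(y)dy\Bigr),\qquad r_j(x)\sim c_jr(x).
\end{equation}
Here $c_j>0$, and $c_j>1$ in case (P). All other servers, the sources included, are {\it light}: $-\log\oB_k(x)/\Lambda(x)\to\infty$. Case (P) covers all regularly varying tails with indices $-c_j<-1$. Case (R) covers lognormal tails, with $r(x)=x^{-1}\log x$, and Weibull tails with shape $\beta<1/2$. No densities are required.

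\begin{definition}
For a set $J$ of stations, let $\gamma^J$ and $\lambda^J$ solve
\begin{equation}\label{traffic}
\lambda^J=\nu+P^\top\gamma^J,\qquad
\gamma^J_j=\mu_j\ \ (j\in J),\qquad \gamma^J_j=\min(\mu_j,\lambda^J_j)\ \ (j\notin J).
\end{equation}
The set $J$ {\it overloads} $i$ if $i\in J$ or $\lambda^J_i>\mu_i$. It is {\it critical} if $i\notin J$ and $\lambda^J_i=\mu_i$. It is {\it minimal} if $J\subseteq\HH$, $J$ overloads $i$, and no proper subset does.
\end{definition}

These are the traffic equations of \cite{GM} when the stations in $J$ never run out of work. They define a monotone contraction, so the solution is unique and increases with $J$. Also $\gamma^\emptyset=\lambda$.

Next we replace customers by fluid, and long services by stalls. Fluid enters at the rates $\nu$ and is routed in the proportions $P$. Station $j$ has capacity $\mu_j$, except during its stalls, when it has capacity zero. Details are in Section \ref{sec:fluid}.

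\begin{definition}
A {\it pattern} is a list $\jj=(j_1\le\ldots\le j_n)$ of heavy stations. A {\it configuration} $v=(t,y)\in\R^n\times(0,\infty)^n$ stalls station $j_m$ during $[t_m,t_m+y_m]$. We require $t_m+y_m\le t_{m+1}$ if $j_m=j_{m+1}$. Let $q(s;v)$ be the fluid content and $d(s;v)$ the cumulative output, normalised by $q(s)=0$ and $d(s)=\lambda s$ before the first stall. The {\it marks} of $v$ are $u_m=d_{j_m}(t_m;v)$. For $a\ge0$ put
\[
F_a(v)=\max_{-a\le s\le0}q_i(s;v),\qquad
V_a(y)=\mathrm{Leb}\{u(t,y):\ t\in\R^n,\ F_a(t,y)\ge1\}.
\]
\end{definition}

A mark is the serial number of a long service, on the fluid scale. So $V_a(y)$ counts the ways to place services of lengths $y$ so that they cause an overflow. We identify a minimal set with the pattern that lists it.

\begin{definition}
Assume (R). If $\beta>0$, a pair $(\jj,y^*)$ is {\it optimal} if it minimises the {\it cost} $\sum_mc_{j_m}y_m^\beta$ over all patterns and all configurations with $q_i(0)\ge1$. We write $I$ for the minimum. If $\beta=0$, the pair is {\it optimal} if $\jj$ is a minimal set and $y^*$ minimises the {\it cost} $\sum_mc_{j_m}\log y_m$ over the configurations with this pattern and $q_i(0)\ge1$.
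\end{definition}

Our main result is the following. For $a=0$ it gives the stationary tail $\P\{Q_i(0)>x\}$.

\begin{Theorem}\label{th:main}
Let some subset of $\HH$ overload $i$. If $\beta=0$, let no subset of $\HH$ be critical. Then, for every $a\ge0$,
\[
\P\{M_{ax}>x\}\sim G_a(x)\quad\mbox{as }x\to\infty,
\]
where $G_a$ is defined as follows.

{\rm(i)} In case {\rm(P)},
\[
G_a(x)=\sum_{J\text{ minimal}}C_J(a)\prod_{j\in J}x\oB_j(x),\qquad
C_J(a)=\int V_a(y)\prod_{j\in J}c_jy_j^{-c_j-1}dy\in(0,\infty).
\]

{\rm(ii)} In case {\rm(R)} there are finitely many optimal pairs. For each of them there is an integer $\varkappa\in[0,n]$ such that $\varepsilon^{-\varkappa}V_a(y^*+\varepsilon h)$ converges, as $\varepsilon\downarrow0$, to a piecewise polynomial function $V_a^*(h)$ that is not a.e.\ zero. With $\ell_m=c_{j_m}(y^*_m)^{\beta-1}$,
\begin{gather*}
G_a(x)=\sum_{(\jj,y^*)\text{ optimal}}C_{\jj,y^*}(a)\,\frac{x^n}{(xr(x))^{\varkappa}}\prod_{m=1}^n\oB_{j_m}(y^*_mx),\\
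C_{\jj,y^*}(a)=\int_{\R^n}V_a^*(h)\prod_{m=1}^n\ell_me^{-\ell_mh_m}dh\in(0,\infty).
\end{gather*}
\end{Theorem}

Thus the asymptotics depend only on the rates, the routing and the heavy tails. For Weibull tails $e^{-c_jx^\beta}$ with $\beta<1/2$, and any rates, they take the form
\[
\P\{Q_i(0)>x\}\sim Cx^{n-\varkappa\beta}e^{-Ix^\beta}.
\]

The second result concerns a random time interval. It is the network counterpart of the formula $\E\tau\,\overline F(x)$ of \cite{As,FZ}.

\begin{Theorem}\label{th:cycle}
Under the conditions of Theorem \ref{th:main}, let there be one source. Suppose that the time $\tau$ between successive arrivals into the empty network has finite mean. Let $M_\tau$ be the maximum of $Q_i$ over such a cycle. Then the exponents $\varkappa$ are the same for all $a>0$, and each constant $C(a)$ in $G_a$ has a limit $C^*=\lim_{a\to\infty}C(a)/a\in(0,\infty)$. If $G_*$ denotes the sum $G_1$ with the constants $C^*$ in place of $C(1)$, then
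\[
\P\{M_\tau>x\}\sim\E\tau\,G_*(x)/x\quad\mbox{as }x\to\infty.
\]
\end{Theorem}

The assumption on $\tau$ holds if the interarrival times are unbounded, see \cite{FMY}.

Earlier exact results for general routing concern the network as a whole, where one big jump suffices. Baccelli and Foss \cite{BF} bounded the tail of the maximal dater, which is the time needed to empty the network. Baccelli, Foss and Lelarge \cite{BFL} found its asymptotics, using fluid limits after one long service. Foss, Miyazawa and Yuan \cite{FMY} treated the busy period. The extension to other characteristics is raised as a question in \cite{BF}, and answered there for the waiting times in two queues in tandem. Foss and Miyazawa \cite{FM} studied a fluid network with two nodes. For fluid networks with Weibull input, Bazhba, Rhee and Zwart \cite{BRZ} obtained logarithmic estimates over a finite horizon. We know of no published exact asymptotics for an individual queue under general routing.

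Two features of the answer are known in other models. Sums over dominant sets of heavy-tailed components go back to the work of Zwart, Borst and Mandjes \cite{ZBM} on on--off flows; see also \cite{RBZ}. That a concave minimisation selects the number of Weibull jumps was found in \cite{BBRZ} for many-server queues.

The condition $\sqrt x\,r(x)\to0$ cannot be dropped, even for one station \cite{AKS,FK}. Critical sets exist only if the rates satisfy one of finitely many linear equations. We do not treat them when $\beta=0$. There Gaussian fluctuations can build the queue, as in the tandem with equal means in \cite[Section 6.1]{BF}. Nor do we treat heavy stations whose hazard rates have different orders.

In case (R) the law of large numbers is too crude for a proof, since a shift of the level by $1/r(x)=o(x)$ already changes the answer. Moreover, the fluid path is not a continuous function of the marks. We therefore compare the network with a fluid network that stalls at the {\it actual} times of the long services, and use polyhedral geometry to pass from times to marks.

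Section \ref{sec:fluid} studies the fluid network and gives examples. Theorem \ref{th:main} is proved in Section \ref{sec:proof} and Theorem \ref{th:cycle} in Section \ref{sec:cycle}. Three auxiliary lemmas are proved in the Appendix. Throughout, $|\cdot|$ is the maximum norm, $c$ and $C$ are positive constants, and the conditions of Theorem \ref{th:main} are in force.

\section{The fluid network -- discussion and examples}\label{sec:fluid}

We use the reflection theorem, see \cite{HR} and \cite[Theorem 7.2]{CY}. Let $X$ be a c\`adl\`ag path in $\R^N$ on $[s,\infty)$ with $X(s)\ge0$. There is a unique pair $(q,Y)$ such that $q=X+RY\ge0$, $Y(s)=0$, and each $Y_j$ is nondecreasing and grows only when $q_j=0$. Both $q$ and $Y$ are Lipschitz functions of $X$ in the uniform norm, with a constant depending only on $P$.

Given a configuration, take $s$ before all stalls. Let $S_j(t)$ be $\mu_j$ times the time in $(s,t]$ during which $j$ is not stalled. Define $q$ by reflecting $X(t)=\nu(t-s)-RS(t)$, and put
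\begin{equation}\label{output}
d(t)=\lambda t-R^{-1}q(t)=\lambda s+S(t)-Y(t).
\end{equation}
At almost every time a nonempty station has output rate $\dot S_j$, and an empty station has output rate equal to its inflow rate. Solving these linear equations shows that $\dot d\ge0$. We note three properties.
\begin{itemize}
\item[(F1)] Shifting all stalls by $s$ shifts $q$ and adds $\lambda_{j_m}s$ to $u_m$. Dilating a configuration about a time $t$ multiplies $q(t)$ by the dilation factor. So if $F_a(v)\ge1-z>0$, a dilation by $(1-z)^{-1}$ gives $F_a\ge1$.
\item[(F2)] Deleting stalls of total length $s$ changes $q$ by at most $Cs$. In particular, $|q|\le C\sum y_m$.
\item[(F3)] Call a sequence of unstalled servers a {\it chain} if it starts at a source or at a nonempty station, and each member routes to the next with positive probability. Every member of a chain has a positive output rate.
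\end{itemize}

The next lemma applies both to the queueing network and to the fluid one. Let $D_k(s,t]$ be the output of server $k$ and $\Phi_{kl}(s,t]$ the part of it sent to $l$. Let $Y_l(s,t]$ be the capacity unused at $l$; in the queueing network this is $\mu_l$ times the idle time.

\begin{Lemma}\label{l:drain}
Let $J$ be a set of stations, and let $A$ be either $\{l\notin J:\lambda^J_l<\mu_l\}$ or $\{l\notin J:\lambda^J_l\le\mu_l\}$. Suppose that, for all $s\le t$ in $[s_0,t_0]$, all servers $k$ and all $l\in A$,
\begin{gather*}
D_k(s,t]\le\mu_k(t-s)+\xi,\qquad |\Phi_{kl}(s,t]-p_{kl}D_k(s,t]|\le\xi,\\
D_l(s,t]\ge\mu_l(t-s)-Y_l(s,t]-\xi.
\end{gather*}
Then, for a suitable norm $\|\cdot\|$ and all $t\in[s_0,t_0]$,
\[
\|Q_A(t)\|\le\bigl(\|Q_A(s_0)\|-\Delta(t-s_0)\bigr)^++C\xi.
\]
Here $\Delta>0$ for the first choice of $A$, and $\Delta=0$ for the second. The norm and the constants depend only on the rates, the routing, $J$ and $A$.
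\end{Lemma}

Call a time {\it clear} if $q=0$ and no stall is in progress. Call a configuration {\it trimmed} if each stalled station is nonempty immediately after its stall begins.

\begin{Lemma}\label{l:fluid}
{\rm(a)} If $|q(s)|$ and the total length of the stalls are at most $b$, then there is a clear time in $[s,s+Cb]$.

{\rm(b)} If the set of stalled stations does not overload $i$, then $q_i\equiv0$. If $J$ is minimal, there is a trimmed configuration with pattern $J$ and $q_i(0)>1$.

{\rm(c)} Let $\beta=0$, let the pattern be a minimal set $J$, and let $F_a(v)\ge1$. Then $y_j\ge c$ and $-a-Cy_j\le t_j\le0$ for all $j\in J$.
\end{Lemma}

\begin{proof}
(a) Apply Lemma \ref{l:drain} with $J=\emptyset$ and $\xi=0$. Between stalls $\|q\|$ decreases at rate at least $\Delta$ until it vanishes. During stalls it grows at a bounded rate.

(b) The first claim is Lemma \ref{l:drain} with the second choice of $A$. For the second claim we add the stalls one at a time. Suppose that the stations already treated are nonempty throughout some interval free of stalls. Insert in it a short stall at the next station $j$. By (F2) the earlier backlogs persist. Since $\lambda_j>0$, (F3) shows that $j$ receives fluid during its stall. We end with an interval free of stalls in which all stations of $J$ are nonempty. There the output rates solve \eqref{traffic} for the set of nonempty stations, so they are at least $\gamma^J$. Hence $q_i$ becomes positive, and (F1) completes the construction.

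(c) The set $J\setminus\{j\}$ is neither overloading nor critical. So $i$ belongs to the first set $A$ of Lemma \ref{l:drain} for $J\setminus\{j\}$. That lemma applies before and after the stall at $j$. It shows that $q_A=0$ up to time $t_j$, that $|q_A|\le Cy_j$ always, and that $q_A=0$ after time $t_j+Cy_j$.
\end{proof}

Now fix a pattern and put $\Psi(v)=(u,y)$. A set is {\it semilinear} if it is a finite Boolean combination of half-spaces. This class is closed under projections.

\begin{Lemma}\label{l:cells}
{\rm(a)} The functions $q(t;v)$ and $d(t;v)$ are continuous and piecewise linear in $(t,v)$, with finitely many pieces. Hence the configurations split into finitely many polyhedral cells, on each of which the order of the $t_m$ is fixed and $\Psi$ is linear, with determinant $\prod_m\dot d_{j_m}(t_m-)$. Call a cell {\rm regular} if this determinant is not zero.

{\rm(b)} If $v$ is interior to a regular cell, then no other configuration has the image $\Psi(v)$.

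{\rm(c)} Every trimmed configuration is a limit of interior points of regular cells.
\end{Lemma}

\begin{proof}
(a) Let $X$ be affine in $t\ge0$ with $X(0)\ge0$. Let $Y(t)$ be the fixed point of the contraction $Y\mapsto(P^\top Y-X(t))^+$. It is a piecewise linear function of $X(t)$. It is also convex, being the limit of convex iterates. As $Y\ge0=Y(0)$, it is nondecreasing in $t$. Moreover $q=X+RY\ge0$, and $q_j(t)=0$ whenever $Y_j(t)>0$. So $(q,Y)$ solves the reflection problem. Applying this between consecutive endpoints of stalls gives the first claim.

The mark $u_m$ depends only on $t_m$ and on the stalls that begin earlier, and $\partial u_m/\partial t_m=\dot d_{j_m}(t_m-)$. So the Jacobian is triangular.

(b) Let $v'\ne v$ have the same image. Let $s$ be the first time at which a stall begins in one configuration but not in the other. The two fluid paths agree up to $s$. If some stall $m$ begins at $s$ in $v'$ and later in $v$, then $d_{j_m}(\cdot\,;v)$ is constant on $[s,t_m]$. This contradicts regularity.

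Otherwise a single stall $m$ begins at $s$ in $v$, and it begins later in $v'$. Then $d_{j_m}(\cdot\,;v')$ is constant just after $s$. So delaying $t_m$ slightly in $v$ does not change $u_m$, which again contradicts regularity.

(c) Let $v$ be trimmed. We claim that for each $m$, either $q_{j_m}(t_m)>0$, or just after $t_m$ the station $j_m$ is fed by a chain starting at a source or at a station $l$ with $q_l(t_m)>0$. Indeed, the unstalled stations that lie on no such chain are empty at $t_m$, and just after $t_m$ they receive fluid only from one another. So they emit nothing. If the claim failed, $j_m$ would stay empty.

Now let each stall begin slightly later and end slightly earlier. This gives an open set of configurations arbitrarily close to $v$. In each of them, just before the new starting time, $j_m$ is unstalled and belongs to a chain. By (F3) the determinant is positive.
\end{proof}

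The set $\{F_a=1\}$ is semilinear, and by (F1) it has no interior points. So it is null. Lemmas \ref{l:fluid}(b) and \ref{l:cells}(c) give $C_J(a)>0$. By Lemma \ref{l:fluid}(c), $V_a(y)\le C\prod_jy_j\I\{y_j\ge c\}$, so $C_J(a)<\infty$.

\begin{Lemma}\label{l:optimal}
Assume {\rm(R)}. There are finitely many optimal pairs. There is at least one, and if $\beta=0$ there is at least one for each minimal set. Let $(\jj,y^*)$ be optimal, and let $O$ be a small closed cube centred at $y^*$. The configurations with $y\in O$ and $F_a\ge1$ form a compact set, on which $t_m\le0$ and
\begin{equation}\label{sharp}
\ell\cdot(y-y^*)\ge c|y-y^*|.
\end{equation}
Those with $y=y^*$ are trimmed.
\end{Lemma}

\begin{proof}
Call $y$ feasible if $F_a(t,y)\ge1$ for some $t$. By (F1) this does not depend on $a$. For a fixed pattern, the feasible $y$ with all $y_m\ge c$ form a finite union of closed polyhedra. If $\beta=0$, Lemma \ref{l:fluid} shows that minimisers exist and form a compact set.

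Let $\beta>0$. Take a feasible configuration of cost at most $I+1$, where $I$ is the infimum. Suppose that its stalls shorter than $\delta_1$ have total length $s>0$. They cost at least $c\delta_1^{\beta-1}s$, so $s$ is small if $\delta_1$ is. Delete them, and restore feasibility by a dilation. By (F1) and (F2) the dilation adds at most $Cs$ to the cost. For small $\delta_1$ the total cost strictly decreases. So only stalls of length at least $\delta_1$ need be considered, and then their number and lengths are bounded. Again minimisers exist and form a compact set.

Near $y^*$ the feasible set is a finite union of closed polyhedral cones with apex $y^*$. Along each ray in these cones the cost is strictly concave and is smallest at the apex. So its initial slope is positive. The gradient of the cost at $y^*$ is a positive multiple of $\ell$, and \eqref{sharp} follows by compactness of the set of directions. In particular, the minimisers are isolated.

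For $\beta=0$ the times $t_m$ are bounded by Lemma \ref{l:fluid}(c). Let $\beta>0$ and $y\in O$. No stall can be deleted without losing $F_a\ge1$, since the cost would drop below $I$. So every stall begins before the time of the maximum and after the preceding clear time. These two times are at a bounded distance, by (F2) and Lemma \ref{l:fluid}(a).

Finally, if a station stays empty during an initial part of its stall, that part can be removed without changing $q$. This is impossible when $y=y^*$.
\end{proof}

\begin{Example}
For one station without feedback, a single stall is optimal and $V_0(y)=\lambda(y-1/\lambda)^+/(1-\lambda/\mu)$. Both parts of Theorem \ref{th:main} reduce to the known formula \cite{AKS,FK}
\[
\P\{Q(0)>x\}\sim\frac{\lambda}{1-\lambda/\mu}\int_{x/\lambda}^\infty\oB(y)dy.
\]
Theorem \ref{th:cycle} gives $\P\{M_\tau>x\}\sim\lambda\E\tau\,\oB(x/\lambda)$.
\end{Example}

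\begin{Example}
Let two heavy stations have input rate $\lambda$, service rate $\mu$ and a common distribution $B$ of type (R). Let both feed a light station $i=3$. After a stall of length $y$, a heavy station emits at rate $\mu$ for a time $\lambda y/(\mu-\lambda)$.

Suppose first that $\lambda+\mu<\mu_3<2\mu$. Then $q_3$ grows only while both backlogs are being released. The optimal pair has one stall at each station, of length $y^*=(\mu-\lambda)/(\lambda(2\mu-\mu_3))$, and $\varkappa=2$ for $a=0$. Let the two releases have lengths $(2\mu-\mu_3)^{-1}+h_j$ and begin $(2\mu-\mu_3)^{-1}+s_j$ time units before $0$. Near the optimum, $q_3(0)\ge1$ means
\[
\varrho\min(s_1,s_2)\ge(s_1-h_1)^++(s_2-h_2)^+,\qquad \varrho=\frac{2\mu-\mu_3}{\mu-\lambda}.
\]
The integral of $e^{-h_1-h_2}$ over this set of $(s,h)$ is $4/(2-\varrho)^2$. Therefore
\[
\P\{Q_3(0)>x\}\sim\Bigl(\frac{2\lambda^2}{\mu_3-2\lambda}\int_{y^*x}^\infty\oB(y)dy\Bigr)^2.
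\]

If instead $2\lambda<\mu_3<\lambda+\mu$, one long service can overload station $3$, and for lognormal tails this is what happens. For Weibull tails two shorter services are nevertheless cheaper whenever $2\mu-\mu_3>2^{1/\beta}(\lambda+\mu-\mu_3)$.
\end{Example}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

By stationarity we may study the event
\[
\mathcal E_x=\Bigl\{\max_{-ax\le t\le0}Q_i(t)>x\Bigr\}.
\]
After some preparation, we prove the lower bound in Proposition \ref{p:lower} and the upper bound in Proposition \ref{p:upper}.

Standard facts on regular variation \cite{BGT} give $\omega/\Lambda(x)\to\beta$ and, locally uniformly in $y>0$,
\begin{equation}\label{ratio}
\log\frac{\oB_j(yx)}{\oB_j(x)}=-\omega\Bigl(c_j\int_1^ys^{\beta-1}ds+o(1)\Bigr),\qquad j\in\HH.
\end{equation}
Also $x\oB_j(\delta x)\le e^{-c\Lambda(x)}$ for fixed $\delta>0$ and large $x$. Consequently $G_a(x)\ge e^{-C\Lambda(x)}$. More precisely,
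\begin{align}
\log G_a(x)&\sim-I\Lambda(x)&&\mbox{if }\beta>0,\label{Gpos}\\
\prod_{j\in J}x\oB_j(\delta x)&\le C_\delta e^{C_\delta\omega}G_a(x)&&\mbox{if $\beta=0$ and $J$ is minimal}.\label{Gzero}
\end{align}

Let $\mathcal F_t$ be the history up to time $t$, including the lengths of the services then in progress. The {\it service stack} of a server after $t$ lists the lengths of the services it begins after $t$. Its {\it routing stack} lists the decisions it makes after $t$. These stacks are independent i.i.d.\ sequences, independent of $\mathcal F_t$. Service stacks of different stations remain independent if they are taken after different deterministic times. Indeed, if $t$ is the latest of these times, the other stacks are determined by $\mathcal F_t$ and by the stacks of their own stations after $t$. Now use induction.

Put $L=2\max_k\mu_k+2$. Given $T$ and a large threshold $\vartheta$, delete from the service stacks after $-T$ all entries exceeding $\vartheta$. Consider the sequences $\mu_k\sigma-1$, where $\sigma$ runs through the remaining entries of server $k$. Consider also the sequences $\I\{\text{decision}=l\}-p_{kl}$ from the routing stacks. Let $Z(T,\vartheta)$ be the largest absolute value of a sum of consecutive terms, among the first $LT$ terms of any of these sequences.

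This variable is independent of $\mathcal F_{-T}$ and of the positions and sizes of the deleted entries. Any $n\le LT$ initial services of server $k$ last at least $(n-Z)/\mu_k$. So if $Z\le T$ and $T>2$, each server begins fewer than $LT$ services in $(-T,T]$.

\begin{Lemma}\label{l:noise}
For fixed $W,\delta>0$, we have $Z(Wx,\delta x)\Lambda(x)/x\to0$ in probability. For each $\theta>0$ there is $\delta(\theta)>0$ such that, for $\delta\le\delta(\theta)$, any fixed $W$ and all large $x$,
\[
\P\{Z(Wx,\delta x)>zx\}\le Ce^{-\theta\Lambda(x)z}\quad\mbox{for all }z\ge0.
\]
Here $C$ depends only on the number of servers.
\end{Lemma}

Given $W$ and $\delta$, put $T=Wx$ and $Z=Z(T,\delta x)$. Call a service {\it big} if it is among the first $LT$ entries of a service stack after $-T$ and exceeds $\delta x$.

\begin{Lemma}\label{l:compare}
Suppose that $Z\le T$ and that there are $n$ big services. Start a fluid network at time $-T$ from $Q(-T)$. Stall each server, sources included, during the rest of its service in progress at $-T$ and during its big services. Let $\widehat q$ be the content and $\widehat d$ the output since $-T$. Then
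\[
|Q(t)-\widehat q(t)|+|D(-T,t]-\widehat d(t)|\le C(Z+n+2),\qquad |t|\le T,
\]
where $C$ depends only on the routing.
\end{Lemma}

\begin{proof}
Let $S_k(t)$ be $\mu_k$ times the time in $(-T,t]$ outside the stalls of $k$. Let $Y_k(t)$ be $\mu_k$ times its idle time in the queueing network. Then $(S_k-Y_k)/\mu_k$ is the time spent on the remaining services, so $|D_k-S_k+Y_k|\le Z+n+2$. The routing errors are at most $Z$. Hence $Q=X+RY$, where $X$ is within $C(Z+n+2)$ of the path whose reflection is $\widehat q$. Since $Y_j$ grows only when $Q_j=0$, the reflection theorem applies.
\end{proof}

Fix a vector $b\in\R^N$. Suppose that a collection of big services has pattern $\jj$, positions $e_m$ in the stacks, and lengths $\sigma_m$. Its {\it coordinates} are $u_m=(e_m-b_{j_m})/x$ and $y_m=\sigma_m/x$. The expected number of collections with coordinates in a set $\cS$ is at most
\[
\Pi_x(\cS)=\sum_{e\in\mathbb Z^n}\int\I\{(u,y)\in\cS\}\prod_mB_{j_m}(d\sigma_m).
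\]
Define $\widetilde\Pi_x$ in the same way, with Lebesgue measure for $e$ and with the tails replaced by the right sides of \eqref{tails}. Write $\cS^z$ for the closed $z$-neighbourhood of $\cS$. Fix a small $\zeta>0$. By \eqref{tails}, and since $x/\omega\to\infty$, the two measures give asymptotically equal masses to half-open cubes of side $\zeta/\omega$. Hence
\begin{equation}\label{smooth}
\Pi_x(\cS)\le(1+o(1))\widetilde\Pi_x(\cS^{\zeta/\omega}),\qquad
\widetilde\Pi_x(\cS)\le(1+o(1))\Pi_x(\cS^{\zeta/\omega}).
\end{equation}
This is uniform in $b$ and in the subsets $\cS$ of a fixed compact subset of $\R^n\times(0,\infty)^n$.

To each term of $G_a$ we attach a compact semilinear set $\KK$ and a function $g$.
\begin{itemize}
\item In case (R), let $\KK=\Psi\{F_a\ge1,\ y\in O\}$ with $O$ from Lemma \ref{l:optimal}, and let $g(x)$ be the term itself.
\item In case (P), let $\KK=\Psi\{F_a\ge1,\ |y|\le W_0\}$ for a large $W_0$, and let $g(x)$ be the term with its integral restricted to $|y|\le W_0$.
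\end{itemize}
For $z>0$, let $\KK^{-z}$ be the set of points whose closed $z$-neighbourhood lies in $\KK\cap\Psi(\mathcal C\cap\{F_a\ge1+z\})$, where $\mathcal C$ is the interior of some regular cell. As $z\downarrow0$, these sets increase to $\KK$ up to a null set.

\begin{Lemma}\label{l:laplace}
If the cubes $O$ are small enough, the assertions of Theorem \ref{th:main}{\rm(ii)} about $\varkappa$, $V_a^*$ and $C_{\jj,y^*}(a)$ hold. In both cases {\rm(P)} and {\rm(R)} there is $z_0>0$ such that, for large $x$,
\[
\widetilde\Pi_x(\KK^z)\le Ce^{C\omega z}g(x)\quad(0\le z\le z_0).
\]
Moreover,
\[
\lim_{\zeta\downarrow0}\lim_{x\to\infty}\widetilde\Pi_x(\KK^{\pm\zeta/\omega})/g(x)=1.
\]
\end{Lemma}

\begin{Proposition}\label{p:lower}
We have $\P\{\mathcal E_x\}\ge(1+o(1))G_a(x)$.
\end{Proposition}

\begin{proof}
Take $\delta$ smaller than all lengths occurring in the sets $\KK$, and take $W$ large. Put $b=\lambda T$ and $z=\zeta/\omega$. Consider the event that the collection of {\it all} big services has its coordinates in $\KK^{-z}$. These events are disjoint for different sets $\KK$. Since $x\oB_k(\delta x)\to0$ for every server, each has probability $(1+o(1))\Pi_x(\KK^{-z})$.

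The event is independent of $Z$ and of the state at time $-T$. By Lemma \ref{l:noise} and stationarity, both are $o(x/\omega)$ in conditional probability. So, by Lemma \ref{l:compare} and the reflection theorem, the network stays within $o(x/\omega)$ of the fluid network that is empty at $-T$ and stalls during the big services. By \eqref{output} and (F2), the output of station $j$ over $(-T,T]$ is then at least $2\lambda_jT-Cx$. The marks in $\KK$ are nonpositive, so $e_m\le\lambda_{j_m}T$. Hence all big services begin before time $T$.

Dividing their times and lengths by $x$, we get a configuration $v$ such that $\Psi(v)$ is within $o(1/\omega)$ of $\KK^{-z}$. By Lemma \ref{l:cells}(b), $F_a(v)\ge1+z$. Thus $\mathcal E_x$ has conditional probability tending to $1$.

By \eqref{smooth}, $\Pi_x(\KK^{-z})\ge(1+o(1))\widetilde\Pi_x(\KK^{-2z})$. Now apply Lemma \ref{l:laplace}. In case (P), finally let $W_0\to\infty$.
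\end{proof}

For the upper bound we first remove the remote past.

\begin{Lemma}\label{l:past}
Let $\varepsilon>0$ be small enough, depending on the network and on $a$. For every $\eta>0$ there are an arbitrarily large $W$ and events $\Omega_x$ such that
\[
\P\{\mathcal E_x\setminus\Omega_x\}\le(\eta+o(1))G_a(x).
\]
On $\Omega_x$, with $T=Wx$, the following hold:
\begin{itemize}
\item $|Q(-T)|\le C\varepsilon T$, where $C$ depends only on the network;
\item every service in progress at $-T$ ends by the time $-T+4\varepsilon T$;
\item for each server $k$, the sum of $\mu_k\sigma-1$ over the first $LT$ entries of its stack after $-T$ is at most $\varepsilon T$.
\end{itemize}
\end{Lemma}

\begin{proof}
Choose $K$ with $e^{-K\Lambda(x)}=o(G_a(x))$. Call the numbers $x,2x,4x,\ldots$ {\it scales}. By Lemma \ref{l:noise} there is $\delta_0<\varepsilon$ such that $\P\{Z(T,\delta_0T)>\varepsilon T\}\le Ce^{-K\Lambda(T)}$ at every scale $T$.

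Call a server {\it slow at scale $T$} if one of the first $LT$ entries of its service stack after $-T$ exceeds $\delta_0T$. Let $\mathcal N$ be the event that, at some scale, $Z(T,\delta_0T)>\varepsilon T$ or a light server is slow. Summing over scales gives $\P\{\mathcal N\}=o(G_a(x))$. Let $J(T)$ be the set of stations that are slow at some scale $T'\ge T$. For distinct heavy stations $j$ and any scales $T_j$, the independence of the stacks gives
\begin{equation}\label{slow}
\P\{j\in J(T_j)\mbox{ for each of these }j\}\le\prod_jCT_j\oB_j(\delta_0T_j).
\end{equation}

We now argue outside $\mathcal N$. Suppose that a server is slow at no scale $T'\ge T$. Then each of its services in progress during $[-T/2,0]$ began after $-T$. Otherwise such a service began in $(-T',-T'/2]$ for a scale $T'\ge2T$. Its length would be at least $T'/4$, and the server would be slow at scale $T'$.

Fix a scale $T$, and let $A$ be the first set of Lemma \ref{l:drain} for $J=J(T)$. By the previous paragraph, for every scale $T'\ge T$ the hypotheses of that lemma hold on $[-T'/2,0]$ with $\xi=\varepsilon T'+1$. So
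\[
\|Q_A(-T'/2)\|\le\Delta T'/4\quad\mbox{implies}\quad \|Q_A(t)\|\le C\varepsilon T'\mbox{ on }[-T'/4,0].
\]
For small $\varepsilon$ the conclusion implies the hypothesis at scale $T'/2$. By stationarity, the hypothesis holds at infinitely many scales almost surely. Descending through the scales, we get
\begin{equation}\label{descent}
|Q_A(t)|\le C\varepsilon T\quad\mbox{for }t\in[-T/4,0].
\end{equation}

Let $W$ be a power of $2$, and put $\Omega_x=\{J(Wx)=\emptyset\}\setminus\mathcal N$. The first two properties follow from the last two paragraphs at scale $4Wx$. The third is immediate at scale $Wx$.

It remains to estimate $\P\{\mathcal E_x\setminus\mathcal N,\ j\in J(Wx)\}$ for $j\in\HH$. If $\beta>0$, this is $o(G_a(x))$ for large $W$, by \eqref{slow} and \eqref{Gpos}.

Let $\beta=0$, and let $T_0$ be the smallest scale not less than $4ax$. For small $\varepsilon$, \eqref{descent} shows that on $\mathcal E_x\setminus\mathcal N$ the station $i$ is not in the set $A$ of $J(T_0)$. There are no critical sets, so $J(T_0)$ contains a minimal set $J$. Apply \eqref{slow} to $j$ at scale $Wx$ and to the stations of $J\setminus\{j\}$ at scale $x$. By \eqref{ratio} and \eqref{Gzero}, the probability is at most
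\[
Ce^{C\omega}\,W\exp\bigl(-(c_j\log W+o(1))\omega\bigr)G_a(x),
\]
with $C$ independent of $W$. In case (P) the factor in front of $G_a$ is asymptotically $CW^{1-c_j}$. In case (R) it tends to zero when $W$ is large.
\end{proof}

\begin{Proposition}\label{p:upper}
For every $\eta>0$ there is $W$ such that, for any events $E_x\in\mathcal F_{-Wx}$,
\[
\P\{\mathcal E_x\cap E_x\}\le(\P\{E_x\}+\eta+o(1))G_a(x).
\]
\end{Proposition}

\begin{proof}
Take $\varepsilon$ small and $W\ge\max(2a,1/\varepsilon)$ from Lemma \ref{l:past}. The small number $\delta$ is chosen last. Put $z=C_1(Z+W/\delta+3)/x$, where $C_1\ge1$ is at least the constant of Lemma \ref{l:compare}. By Lemma \ref{l:noise}, $\omega z\to0$ in probability. Moreover, for any prescribed $\theta$, we can choose $\delta$ so that
\begin{equation}\label{ztail}
\P\{z>s\}\le Ce^{-\theta\Lambda(x)s}\quad\mbox{for all }s\ge0.
\end{equation}
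For large $\theta$ the event $z>1/2$ has probability $o(G_a(x))$. So has the event that a light server has a big service. We exclude both and work on $\mathcal E_x\cap\Omega_x$.

{\it Step 1: reduction to a fluid configuration.} At each station the big services contribute at most $\varepsilon T+Z$ to the sum of $\mu_j\sigma-1$. So their total length is at most $C\varepsilon T\le T$, and their number is at most $W/\delta$. By Lemma \ref{l:comp are}, the fluid path $\widehat q$ is within $zx$ of $Q$.

After the time $s_0=-T+4\varepsilon T$ only big services cause stalls, and $|\widehat q(s_0)|\le C\varepsilon T$. By Lemma \ref{l:fluid}(a) there is a clear time $s_1\in[s_0,-T/2]$. From $s_0$ on the sources are not stalled, so
\[
\widehat d(t)=\lambda t-R^{-1}\widehat q(t)+b
\]
with an $\mathcal F_{-T}$-measurable vector $b$. We use this $b$ to define coordinates.

The big services that begin in $[s_1,0]$ form a configuration whose fluid path equals $\widehat q$ on $[s_1,0]$. Divide it by $x$ and call the result $v=(t,y)$. Then
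\begin{equation}\label{config}
F_a(v)\ge1-z,\qquad -W\le t_m\le0,\qquad y_m\ge\delta,\qquad \sum y_m\le W.
\end{equation}
By \eqref{output} and Lemma \ref{l:compare}, the coordinates of these services are $(u,y)$ with $|u-u(v)|\le z$.

Let $\cS_\jj(z)$ be the set of all $(u,y)$ with $|u-u(v)|\le z$ for some $v=(t,y)$ of pattern $\jj$ satisfying \eqref{config}. The variable $z$ is independent of $\mathcal F_{-T}$ and of the big services. Hence
\begin{equation}\label{reduction}
\P\{\mathcal E_x\cap E_x\}\le(\eta+o(1))G_a(x)+\sum_\jj\E\bigl\{\Pi_x(\cS_\jj(z));\ z\le1/2,\ E_x\bigr\},
\end{equation}
where the sum is over finitely many patterns.

{\it Step 2: large fluctuations.} We show that, for each fixed $s>0$, the event $z>s$ contributes $o(G_a(x))$ to \eqref{reduction}.

Let $\beta>0$. By (F1), a configuration with $F_a\ge1-z$ costs at least $I(1-z)^\beta\ge I(1-z)$. Cover the range of $y$ by finitely many small cubes and use \eqref{ratio}. This gives, uniformly in $z$,
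\[
\Pi_x(\cS_\jj(z))\le\exp\bigl(-(I-Iz+o(1))\Lambda(x)\bigr).
\]
If $\theta\ge2I$, then \eqref{ztail} gives $\E\{e^{I\Lambda(x)z};z>s\}\le Ce^{-I\Lambda(x)s}$. The claim follows from \eqref{Gpos}.

Let $\beta=0$. By Lemma \ref{l:fluid}(b), the set $\cS_\jj(1/2)$ is empty unless $\jj$ contains a minimal set. So \eqref{Gzero} gives $\Pi_x(\cS_\jj(1/2))\le C_\delta e^{C_\delta\omega}G_a(x)$. As $\omega=o(\Lambda(x))$, the claim follows from \eqref{ztail}. If $\jj$ is not itself a minimal set, the last bound has an extra factor $e^{-c\Lambda(x)}$. Such patterns are therefore negligible altogether.

{\it Step 3: non-optimal lengths.} Assume (R). For each optimal pair, let $O'$ be the open cube concentric with $O$ and half as large. Let $s$ be small and $z\le s$. By compactness, the configurations \eqref{config} with $y$ in none of the cubes $O'$ for their pattern cost at least $c>0$ more than the relevant minimum. By \eqref{ratio} their contribution is at most $e^{-c'\omega}G_a(x)$ for some $c'>0$. Here we use that $x^n=e^{o(\omega)}$ when $\beta>0$. This contribution is negligible.

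{\it Step 4: the main term.} Take $W_0=2W$ in case (P). By (F1) and the Lipschitz continuity of $\Psi$, for $z\le s$ and small $s$ the remaining part of $\cS_\jj(z)$ lies in the sets $\KK^{C_Wz}$. By \eqref{smooth}, each of these contributes at most
\[
(1+o(1))\,\P\{E_x\}\,\E\bigl\{\widetilde\Pi_x(\KK^{C_Wz+\zeta/\omega});\ z\le s\bigr\}.
\]
The sets $\KK$, the constant $C_W$ and the constants of Lemma \ref{l:laplace} do not depend on $\delta$. So we may take $\theta$ in \eqref{ztail} so large that $\widetilde\Pi_x(\KK^{C_Wz+\zeta/\omega})\I\{z\le s\}/g(x)$ is bounded in $L^2$.

Since $\omega z\to0$ in probability, the last expectation is at most $\widetilde\Pi_x(\KK^{2\zeta/\omega})+o(g(x))$. Let $\zeta\downarrow0$ and use Lemma \ref{l:laplace}. The functions $g$ add up to at most $G_a$, and the proof is complete.
\end{proof}

Theorem \ref{th:main} follows from Lemmas \ref{l:optimal} and \ref{l:laplace} and the two propositions, with $E_x$ the whole sample space.

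\section{Application to the maximum over a cycle}\label{sec:cycle}

\begin{proof}[Proof of Theorem \ref{th:cycle}]
By (F1), $V_a$ is nondecreasing and subadditive in $a$. So $\varkappa$ is the same for all $a>0$, and each constant $C(a)$ is nondecreasing and subadditive. Hence $C(a)/a$ has a finite limit. The compact set $\KK$ for $a=1$ has at least $ca$ disjoint time shifts inside the set for a large $a$. So the limit is positive. It follows that $G_a(x)/(aG_*(x))\to1$ as $a\to\infty$, uniformly in $x$.

Consider the stationary regenerative version of the network. In each cycle, mark the first time, if any, at which $Q_i>x$. These times form a stationary point process with intensity $\psi=\P\{M_\tau>x\}/\E\tau$. Let $H$ be the number of its points in $(0,ax]$, so that $\E H=ax\psi$.

Let $p$ be the probability that $Q_i$ exceeds $x$ within time $ax$ of a regeneration. Then
\[
p\,\P\{\mbox{a regeneration in }[0,x]\}\le\P\{M_{(a+1)x}>x\},
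\]
so $p\to0$. By regeneration, $\P\{H\ge m+1\mid H\ge m\}\le p$ for $m\ge1$. Therefore
\[
ax\psi\le\frac{\P\{H\ge1\}}{1-p}\le(1+o(1))G_a(x).
\]

For the opposite bound, let $E_x\in\mathcal F_0$ be the event that the cycle in progress at time $0$ has already exceeded $x$. Clearly $\P\{E_x\}\to0$. If $M_{ax}>x$, then $H\ge1$ or $E_x$ occurs. Given $\eta$, take an integer $W$ from Proposition \ref{p:upper} for windows of length $x$. For integers $a>W$,
\begin{align*}
\P\{M_{ax}>x\}&\le ax\psi+\P\{M_{Wx}>x\}+\sum_{m=W}^{a-1}\P\Bigl\{E_x,\ \max_{mx\le t\le(m+1)x}Q_i(t)>x\Bigr\}\\
&\le ax\psi+(1+o(1))G_W(x)+a(\eta+o(1))G_1(x).
\end{align*}
Divide both bounds by $aG_*(x)$. Let $x\to\infty$, then $a\to\infty$, and then $\eta\downarrow0$. This gives $x\psi\sim G_*(x)$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{l:drain}]
The vector $\pi=R^{-1}(1,\ldots,1)^\top$ is positive, and $P^\top\pi\le\rho\pi$ for some $\rho<1$. Let $R_A$ be the restriction of $R$ to $A$. Put
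\[
w=R_A^{-1}Q_A,\qquad \|Q_A\|=\max_{l\in A}|w_l|/\pi_l,\qquad \Delta=\min_{l\in A}(\mu_l-\lambda^J_l)/\pi_l.
\]
Stations outside $A$ have $\gamma^J_k=\mu_k$, and stations in $A$ have $\gamma^J_l=\lambda^J_l$. So \eqref{traffic} gives $\sum_{k\notin A}\mu_kp_{kl}=(R_A\lambda^J_A)_l$, where the sum includes the sources. The balance equations now yield, componentwise,
\[
Q_A(t)-Q_A(s)\le R_A\bigl(\lambda^J_A(t-s)-D_A(s,t]\bigr)+C\xi.
\]
Since $R_A^{-1}\ge0$, we obtain
\begin{equation}\label{w}
w_l(t)\le w_l(s)-(\mu_l-\lambda^J_l)(t-s)+Y_l(s,t]+C\xi.
\end{equation}

Put $f(t)=(\|Q_A(s_0)\|-\Delta(t-s_0))^+$ and $m=\sup_t(\|Q_A(t)\|-f(t))^+$. If $Q_l>0$ on $[s_0,t]$, then \eqref{w} with $s=s_0$ gives $w_l(t)/\pi_l\le f(t)+C\xi$. Otherwise we can choose $s\le t$ with $Q_l(s)=0$ and $Y_l(s,t]$ arbitrarily small. At such a time $w_l(s)=\sum_{k\in A}p_{kl}w_k(s)\le\rho\pi_l(f(s)+m)$. So \eqref{w} gives $w_l(t)/\pi_l\le f(t)+\rho m+C\xi$. In both cases we conclude that $m\le\rho m+C\xi$.
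\end{proof}

\begin{proof}[Proof of Lemma \ref{l:noise}]
Set $\Lambda=0$ on $[0,1]$. Choose $p\in(1,2]$ and $\varepsilon_1>0$ such that $x(\Lambda(x)/x)^p\to0$ and $\E\sigma^pe^{\varepsilon_1\Lambda(\sigma)}<\infty$ for the service time $\sigma$ of every server. One can take $p=2$ in case (R), and $p$ close to $1$ in case (P).

Put $s=2\theta\Lambda(x)/x$. The function $\Lambda(y)/y$ is regularly varying with index at most $-1/2$. So Potter's bounds give $\Lambda(x)/x\le2\delta^{1/3}\Lambda(y)/y$ for $y_0\le y\le\delta x$. For small $\delta$ and large $x$, it follows that $s\mu_ky\le\varepsilon_1\Lambda(y)+1$ for all $y\le\delta x$.

Let $X$ have the law of $\mu_k\sigma-1$ given $\sigma\le\delta x$. Then $|\E X|\le Cx^{1-p}$. Since $0\le e^t-1-t\le|t|^pe^{|t|}$,
\[
|\E e^{\pm sX}-1|\le Csx^{1-p}+Cs^p=o(1/x).
\]
The same holds for the routing variables. By Doob's inequality, the probability that one of the first $LWx$ partial sums exceeds $zx/2$ in absolute value is at most $(2+o(1))e^{-szx/2}$. This proves the second claim.

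For the first claim, fix $\delta$ and any $\theta$. With probability tending to $1$, none of the entries involved exceeds $\delta(\theta)x$. So $\limsup\P\{Z\Lambda(x)/x>z\}\le Ce^{-\theta z}$ for every $\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:laplace}]
In case (P), the measure $\widetilde\Pi_x/\prod_{j\in J}x\oB_j(x)$ has a density that converges to $\prod_jc_jy_j^{-c_j-1}$, uniformly near $\KK$. The claims follow, because $\KK^{\pm z}\to\KK$ up to a null set.

Assume (R). For $|z|\le z_0$ put $V(y,z)=\mathrm{Leb}\{u:(u,y)\in\KK^z\}$. Thus $V(y,0)=V_a(y)$ on $O$. This function is the fibre volume of a bounded semilinear set, so it is piecewise polynomial in $(y,z)$, with finitely many polyhedral pieces. This standard fact follows by triangulating the fibres, whose vertices are piecewise affine in the parameters.

Let $\mathcal M=\{u:(u,y^*)\in\KK\}$, and let $n-\varkappa$ be its dimension. The set $\KK$ is a finite union of polytopes. After shrinking $O$, we may assume that each of them meets $\{y=y^*\}$. Hoffman's bound \cite{Ho} says that the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. So every $(u,y^*+h)\in\KK$ has $u$ within $C|h|$ of $\mathcal M$. Hence
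\begin{equation}\label{volume}
V(y^*+h,z)\le C(|h|+|z|)^\varkappa.
\end{equation}

Near $(y^*,0)$ the pieces of $V$ are cones. By \eqref{volume}, the polynomials on them have no terms of degree less than $\varkappa$. Therefore
\[
\varepsilon^{-\varkappa}V(y^*+\varepsilon h,\varepsilon\zeta)\to V^*(h,\zeta)\quad\mbox{as }\varepsilon\downarrow0,
\]
where $V^*$ consists of the terms of degree $\varkappa$. For a.e.\ $y$ we have $V(y,z)\to V(y,0)$ as $z\to0$. So the polynomials on the cones adjacent to the hyperplane $z=0$ agree on it with those of $V(\cdot\,,0)$. Thus $V^*(h,\zeta)\to V^*(h,0)=V_a^*(h)$ as $\zeta\to0$, for a.e.\ $h$.

We show that $V_a^*$ is not a.e.\ zero. A configuration with $y=y^*$ and $F_a\ge1$ is trimmed, by Lemma \ref{l:optimal}. A slight dilation keeps it trimmed and gives $F_a>1$. By Lemma \ref{l:cells}(c), its image lies in the closure of the interior of $\KK$. So some $2n$-dimensional polytope in $\KK$ meets $\{y=y^*\}$ in a set of dimension $n-\varkappa$. By convexity, the part of this polytope with $|y-y^*|\le\varepsilon$ has volume at least $c\varepsilon^{n+\varkappa}$. Hence $\int_{|h|\le1}V^*_a(h)dh>0$.

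Finally, substitute $y=y^*+h/\omega$. By \eqref{tails}, the density of $\widetilde\Pi_x$ in the variables $(u,h)$, divided by $x^n\prod_m\oB_{j_m}(y_m^*x)$, converges to $\prod_m\ell_me^{-\ell_mh_m}$. Let $c$ be the constant in \eqref{sharp}. If $O$ and $z_0$ are small, this normalised density is at most $Ce^{-\ell\cdot h+c|h|/2}$ on $\KK^{z_0}$ for large $x$. By \eqref{sharp}, on $\KK^z$ with $z\ge0$ we have $\ell\cdot h\ge c|h|-C\omega z$. So the density is at most $Ce^{C\omega z-c|h|/2}$ there. Together with \eqref{volume}, this gives the uniform bound and shows that $C_{\jj,y^*}(a)<\infty$. Dominated convergence, first as $x\to\infty$ and then as $\zeta\downarrow0$, gives the limit.
\end{proof}

\end{document}
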